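\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}

\begin{center}
{\Large On the exact dependence scales of heteroskedastic volatility\\[3pt]
given by standard and generalised mutual information}

\medskip
{\small (Claude. Autonomous unpublished manuscript)}
\end{center}

\subsection*{Abstract}

We determine analytically how the mutual information $I$ and its nonextensive generalisation $K_q$ decay with the lag $\tau$ for the volatility of a GARCH(1,1) process. Let $A$ be the random multiplier of the squared volatility and $\kappa$ its tail index. Off one critical curve of parameters, $I(\tau)$ is asymptotic to a constant times either $\sqrt{\tau}\,(\E A^{\kappa/2})^{2\tau}$ or $(\E A)^{2\tau}$. We identify both constants and show that $K_q\sim qI$ for $0<q<2$. On the critical curve we obtain the exponential rate. For $q\ge2$, $K_q$ is infinite at every lag. For a process previously studied by simulation, it follows that the correlation scale is shorter than the information scale by a fixed fraction, and that the optimal entropic index tends to $2$ rather than to its value for independent variables.

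\section{Introduction}

The lag beyond which two elements of a time series may be treated as independent matters in forecasting, in model selection and in state space reconstruction. It also depends on how dependence is measured. Duarte Queir\'os \cite{dq} compared three such scales: \textit{i)} $T_C$, from the correlation function; \textit{ii)} $T_I$, from the mutual information; \textit{iii)} $T_K$, from the optimal index $q^{op}$ of the generalised mutual information $K_q$ \cite{tsallis,bpt}. For the volatility of a heteroskedastic process his simulations gave $T_C=772$, $T_I=1093$ and $T_K\approx1500$, and he attributed the separation to the complexity of the dynamics. No decay law for $I$ or $K_q$ was derived.

The available theory does not supply one. For finite alphabets, $I$ is quadratic in the correlations near independence \cite{li}, and the power divergences are equivalent there \cite{cr}. For finite Markov chains, Lin and Tegmark \cite{lt} obtain the decay of $I$ from the second eigenvalue by passing through $K_2$, which is infinite in our case. Liang, Mitra and Wibisono \cite{lmw} bound generalised mutual informations for sampling chains with strongly log-concave targets, and information bounds for stochastic volatility models appear in \cite{pb}. For ARCH and GARCH processes there are geometric upper bounds on mixing coefficients \cite{fz,fs} and results on extremal dependence \cite{dm}. The closest exact result is the spectral decomposition of the reciprocal gamma diffusion, a continuous-time analogue of GARCH volatility, into finitely many eigenvalues and a continuous part \cite{als}. Our two regimes correspond to those two parts. The discrete-time chain, however, is not reversible, and we have no such decomposition for it.

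In this manuscript we obtain the exact asymptotic behaviour of $I$ and $K_q$ for a class of recursions that contains the Gaussian GARCH(1,1) volatility, and hence the process of \cite{dq}. To our knowledge, even the exponential rate was not known. The divergence for $q\ge2$ is an instance of Beare's observation that tail dependence excludes a square-integrable copula density \cite{beare}. The new part is the range $q<2$, which includes the standard mutual information, together with the resulting comparison of scales.

\section{Theoretical preliminaries}

Consider a stationary Markov chain $X_t$ with marginal law $\mu$. Let $L_\tau(x,y)$ be the density of $(X_0,X_\tau)$ with respect to $\mu\otimes\mu$. For $q>0$ set
\begin{equation}
Z_q(\tau)=\iint L_\tau^q\,d\mu\,d\mu,\qquad
K_q(\tau)=\frac{Z_q(\tau)-1}{q-1}=\iint\phi_q(L_\tau)\,d\mu\,d\mu ,
\end{equation}
where $\phi_q(L)=[L^q-1-q(L-1)]/(q-1)$. The choice $\phi_1(L)=L\ln L-L+1$ gives $K_1=I$. These quantities are invariant under one-to-one changes of variable, and by data processing they do not increase with $\tau$.

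The function $\phi_q$ is convex and non-negative, and $\phi_q(L)\sim q(L-1)^2/2$ as $L\to1$. If $\max(1,q)<r<2$, then
\begin{equation}\label{psi}
\phi_q(L)\le C\,\Psi(|L-1|),\qquad \Psi(t)=\min(t^2,t^r).
\end{equation}
Note that $\Psi(t+t')\le4\Psi(t)+4\Psi(t')$. Throughout, $C$ and $c$ are positive constants that do not depend on the lag or on the state.

\paragraph*{Scales and the optimal index -}
For a threshold $\varepsilon$, let $T_q(\varepsilon)$ be the first lag at which $K_q\le\varepsilon$, and put $T_I=T_1$. Let $T_C(\varepsilon)$ be the first lag from which the squared correlation function stays below $\varepsilon$.

For a histogram with joint probabilities $p_{ij}$ and marginals $p_i$, the normalised ratio used in \cite{dq} can be written as
\[
R_q=\frac{Z_q-1}{Z_q-U_q},\qquad U_q=\sum_{i,j}p_{ij}^q\,p_j^{1-q},
\]
with $Z_q$ computed from the histogram. The index $q^{op}$ is the point where $R_q$ is steepest, and independence corresponds to $q^{op}=\infty$. For $q>1$ we have $0\le U_q\le Z_q\max_ip_i^{q-1}$. Suppose that $\mu$ has no atoms, and take nested partitions that generate the Borel sets. Then $\max_ip_i\to0$. By martingale convergence, Fatou's lemma and Jensen's inequality, the histogram value of $Z_q$ tends to $Z_q(\tau)$. At full resolution, therefore,
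\begin{equation}\label{ratio}
R_q(\tau)=1-1/Z_q(\tau)\qquad(q>1).
\end{equation}

\section{Application to heteroskedastic time series}

\subsection{The process and its mutual information}

We study the stationary solution of
\begin{equation}\label{sre}
X_t=A_tX_{t-1}+1,
\end{equation}
where the $A_t$ are independent copies of $A$. Write $\lambda(\gamma)=\E A^\gamma$ and $\Lambda=\ln\lambda$. We assume the following.
\begin{enumerate}
\item[(A1)] For some $\beta\in(0,1)$, $A\ge\beta$ and $A$ has a density that is continuous and positive on $(\beta,\infty)$. Moreover, $\lambda(\kappa)=1$ for some $\kappa>0$.
\item[(A2)] For $p=\kappa+2$ and some $\eta>0$, we have $\lambda(p)<\infty$ and $|\E A^{p+i\xi}|\le C(1+|\xi|)^{-\eta}$ for real $\xi$.
\end{enumerate}
The stationary law $\mu$ is that of $X=\sum_{j\ge0}A_1\cdots A_j$. The lowest point of its support is $x_*=1/(1-\beta)$. Under these assumptions the Kesten--Goldie theorem \cite{kesten,goldie} states that
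\begin{equation}\label{kg}
\Prob(X>x)\sim c_0x^{-\kappa},\qquad c_0>0 .
\end{equation}

Up to a constant factor, the squared volatility of a Gaussian GARCH(1,1) process \cite{boll} obeys Eq.~(\ref{sre}) with $A=\beta+\alpha\omega^2$ and $\omega$ standard normal. Assumption (A1) holds whenever $\alpha,\beta>0$ and $\E\ln A<0$, which is the stationarity condition. For (A2), consider $e^{pt}$ times the density of $\ln A$. This function and its derivative decay rapidly at infinity, and they are $O(d^{-1/2})$ and $O(d^{-3/2})$ at distance $d$ from $\ln\beta$. Splitting the Fourier integral at $d=1/|\xi|$ and integrating by parts gives $\eta=1/2$.

Define
\begin{equation}
s=\frac\kappa2,\qquad \rho=\lambda(s),\qquad m=\Lambda'(s),\qquad V=\Lambda''(s),\qquad \theta=-\frac{\ln\rho}{s}.
\end{equation}
Since $\Lambda$ is strictly convex and vanishes at $0$ and $2s$, we have $\rho<1$ and $\theta>|m|$.

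\begin{theorem}
Assume (A1) and (A2). If $q\ge2$, then $K_q(\tau)=\infty$ for every $\tau\ge1$. If $0<q<2$, the following holds as $\tau\to\infty$.
\begin{enumerate}
\item[(i)] If $\kappa<2$, or if $\kappa>2$ and $\lambda(1)<\rho$, then
\begin{equation}\label{main1}
K_q(\tau)\sim q\,\frac{\theta-|m|}{8\sqrt{\pi V}}\,\sqrt\tau\,\rho^{2\tau}.
\end{equation}
\item[(ii)] If $\kappa>2$ and $\lambda(1)>\rho$, then
\begin{equation}\label{main2}
K_q(\tau)\sim\frac q2\,\mathrm{Var}(X)\left(\int_{x_*}^\infty\frac{f_1'(y)^2}{f(y)}\,dy\right)\lambda(1)^{2\tau}.
\end{equation}
Here $f$ is the density of $\mu$, and $f_1$ is the stationary density of Eq.~(\ref{sre}) when the law of $A$ is weighted by $A/\lambda(1)$. The integral is finite and positive.
\item[(iii)] In the remaining case, $\kappa\ge2$ and $\lambda(1)=\rho$, we have $K_q(\tau)=\rho^{2\tau+o(\tau)}$.
\end{enumerate}
\end{theorem}

The next three subsections contain the proof. We write
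\[
X_n=\Pi_nX_0+Y_n,\qquad \Pi_n=A_1\cdots A_n=e^{S_n},\qquad Y_n=\sum_{j=0}^{n-1}A_n\cdots A_{n-j+1}.
\]
For an initial state $x$ and a final state $y$ we use the coordinates
\[
u=\ln x,\qquad v=\ln y,\qquad w=u+v,\qquad z=v-u .
\]

\subsection{Transition and stationary densities}

\begin{lemma}\label{smooth}
There are an integer $\ell$ and a function $G(x,y)$, twice continuously differentiable in $x\ge0$, with the following properties.
\begin{enumerate}
\item[(a)] For $x\ge1$, $G(x,y)\,dy/y$ is the law of $X_\ell$ given $X_0=x$. For all $x\ge0$,
\begin{equation}\label{Gbound}
|\partial_x^jG(x,y)|\le Cx^{p-j}y^{-p}\,\mathbf 1_{\{x\le Cy\}},\qquad j=0,1,2 .
\end{equation}
\item[(b)] For each $t$, $G(ye^{-t},y)\to g(t)$ as $y\to\infty$, where $g$ is the density of $S_\ell$.
\item[(c)] The function $W(y)=y^{\kappa+1}f(y)$ is bounded, continuous and positive on $(x_*,\infty)$. It has a positive limit at infinity.
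\end{enumerate}
\end{lemma}

\begin{proof}
In the variable $v$, one step of the chain acts on laws by an operator $\mathcal T$: convolution with the law of $\ln A$, followed by the push-forward under $\psi(v)=\ln(1+e^v)$. If the chain starts from $x\ge1/2$, then $\psi$ is only used on $v\ge\ln(\beta/2)$. We alter it further to the left so that it becomes a diffeomorphism of $\mathbb R$, with $\inf\psi'>0$ and with $\psi(v)-v$ bounded together with all its derivatives.

For a distribution $F$, let $\|F\|_k$ be the norm of $e^{pv}F$ in the Sobolev space $H^k(\mathbb R)$. By (A2), the convolution is bounded from $\|\cdot\|_k$ to $\|\cdot\|_{k+\eta}$. The push-forward and multiplication by $e^{p(\psi(v)-v)}$ are bounded on every $H^k$, by the chain rule, duality and interpolation. Hence $\|\mathcal TF\|_{k+\eta}\le C_k\|F\|_k$.

The map $u\mapsto\delta_u$ is $C^2$ for $\|\cdot\|_{-3}$, and its derivatives of order at most two have norm at most $Ce^{pu}$. Choose $\ell\ge5/\eta$ and put $G=\mathcal T^\ell\delta_u$. Since $H^2\subset C_b^1$,
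\begin{equation}\label{Guv}
|\partial_u^j\partial_v^iG|\le Ce^{p(u-v)}\qquad(j\le2,\ i\le1).
\end{equation}
Also $G=0$ for $y<\beta^\ell x$. Multiplying by a smooth cut-off in $x$, equal to $0$ below $1/2$ and to $1$ above $1$, proves (a).

The functions $t\mapsto G(x,xe^t)$ are the densities of $\ln(X_\ell/x)$, and by Eq.~(\ref{Guv}) they are uniformly bounded and Lipschitz. As $x\to\infty$, these variables converge in law to $S_\ell$. The densities therefore converge locally uniformly, which proves (b).

By stationarity, $yf(y)=\E G(X,y)$. Equation (\ref{kg}) gives $\E\min\{1,(X/y)^p\}\le Cy^{-\kappa}$, so $W(e^v)$ is bounded and Lipschitz in $v$. Equation (\ref{kg}) also says that $\int_0^\infty W(e^{v+t})e^{-\kappa t}dt\to c_0$. Differentiating this relation for any locally uniform limit of translates shows that the limit is the constant $\kappa c_0$. Hence $W\to\kappa c_0$. Finally, if $f_A$ is the density of $A$, then $f(y)=\E[f_A((y-1)/X)/X]$ almost everywhere. The right side is lower semicontinuous and positive for $y>x_*$, so the continuous function $f$ is positive there.
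\end{proof}

We also need mixed moments. For $\gamma>0$, $t\ge0$ and $\gamma+t\le p$,
\begin{equation}\label{mom}
\E[\Pi_n^\gamma Y_n^t]\le n^{1+t}\max\{\lambda(\gamma),\lambda(\gamma+t)\}^n .
\end{equation}
Indeed, replacing $Y_n$ by its $j$th term gives $\lambda(\gamma)^{n-j}\lambda(\gamma+t)^j$. If $\lambda(\gamma)\ne\lambda(\gamma+t)$, the factor $n^{1+t}$ can be replaced by a constant. To see this, use subadditivity for $t\le1$ or Minkowski's inequality for $t\ge1$, and sum the geometric series.

\subsection{Deviation from independence}

Put $\tau=n+\ell$ with $n\ge\ell$, and for $x,y\ge1$ define
\begin{align*}
D_n(x,y)&=\E[G(\Pi_nx+Y_n,y)-G(Y_n,y)], & d_n(x,y)&=(y/x)^sD_n(x,y),\\
\bar d_n(y)&=\int x^sd_n(x,y)\,\mu(dx), & h_n(x,y)&=d_n(x,y)-x^{-s}\bar d_n(y).
\end{align*}
The density of $\ln X_\tau$ given $X_0=x$ is $\E G(\Pi_nx+Y_n,y)$, and its average over $\mu$ is $yf(y)$. Therefore
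\begin{equation}\label{Lh}
L_\tau-1=\frac{e^{sw}h_n}{W(y)},\qquad \mu(dx)\mu(dy)=W(x)W(y)\,e^{-2sw}\,du\,dv .
\end{equation}

Let $k(t)=G(ty,y)$, $a=\Pi_nx/y$ and $b=Y_n/y$, so that $D_n=\E[k(a+b)-k(b)]$. Write $\hat a=\min(a,1)$ and $\hat b=\min(b,1)$. By Eq.~(\ref{Gbound}),
\begin{align}
|k(a+b)-k(b)|&\le C\,(\hat a^{p}+\hat a\,\hat b^{p-1})\le C\hat a,\label{diff1}\\
|k(a+b)-k(a)-k(b)|&\le C\,(\hat a^{p-1}\hat b+\hat a\,\hat b^{p-1}).\label{diff2}
\end{align}
For Eq.~(\ref{diff1}), integrate $k'$ if $a\le1$ and use the boundedness of $k$ otherwise. For Eq.~(\ref{diff2}), use $k(0)=0$ and integrate $k''$ twice if $a,b\le1$; otherwise use the boundedness of $k$ and $k'$.

Let $\E_s$ denote expectation when each $A_i$ is weighted by $A_i^s/\rho$ (Cram\'er's change of measure). Under it, $S_n$ has mean $mn$, variance $Vn$ and a density $g_n$. The density $g_\ell(t)=e^{st}g(t)/\rho^\ell$ is bounded, by Lemma~\ref{smooth}. Gnedenko's local limit theorem \cite[Ch.~VII]{petrov} requires only a finite variance and one bounded convolution power. It gives
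\begin{equation}\label{llt}
\sup_\zeta\big|\sqrt n\,g_n(mn+\zeta\sqrt n)-\mathcal N(\zeta)\big|\to0,
\end{equation}
where $\mathcal N$ is the centred normal density of variance $V$.

Put $\nu_0=\min(s,1-s)$ if $s<1$ and $\nu_0=1$ otherwise. The function $\Gamma_n(z)=\E_se^{-\nu_0|S_n-z|}$ satisfies
\begin{equation}\label{Gamma}
\Gamma_n\le Cn^{-1/2},\qquad\int\Gamma_n\,dz\le C,\qquad\int(z-mn)^2\,\Gamma_n\,dz\le Cn .
\end{equation}

\begin{lemma}\label{dom}
We have $|h_n|\le C\rho^n\Gamma_n(z)+Q_n(x,y)$, where the remainder $Q_n\ge0$ satisfies
\begin{itemize}
\item $\iint_{u,v\ge0}Q_n^2\,du\,dv\le C\rho^{2n}$ in case (i);
\item $Q_n\le C\lambda(1)^nx^{1-s}y^{-\nu}$ for some $\nu>0$ in case (ii).
\end{itemize}
In cases (i) and (iii) we also have $|d_n|+|\bar d_n|\le Cn^s\rho^n$.
\end{lemma}

\begin{proof}
For any function $F\ge0$ we have $(y/x)^s\E F(a)=\rho^n\E_s[a^{-s}F(a)]$, and $\ln a=S_n-z$. Apply this with $F=\hat a$ if $s<1$ and with $F=\hat a^p$ if $s\ge1$. Equation (\ref{diff1}) then gives
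\[
|d_n|\le C\rho^n\Gamma_n(z)+Cx^{1-s}B_n(y),
\]
where $B_n=0$ if $s<1$ and $B_n=y^{s-1}\E[\Pi_n\hat b^{p-1}]$ if $s\ge1$. Take $Q_n=Cx^{1-s}B_n+x^{-s}|\bar d_n|$. When $s\ge1$ we have $B_n\le\E[\Pi_nY_n^{s-1}]$. The last assertion thus follows from Eq.~(\ref{mom}) and $\E X^s<\infty$.

In case (i) with $s>1$, Minkowski's inequality and Eq.~(\ref{mom}) give
\[
\|B_n\|_{L^2(dv)}\le\E\Big[\Pi_n\big\|y^{s-1}\min(1,Y_n/y)^{p-1}\big\|_{L^2(dv)}\Big]\le C\,\E[\Pi_nY_n^{s-1}]\le C\rho^n .
\]
So throughout case (i), $\|d_n(x,\cdot)\|_{L^2(dv)}\le C\rho^n$ uniformly in $x$, and the same bound holds for $\bar d_n$. On $u\ge0$, $x^{-s}$ is square-integrable, and so is $x^{1-s}$ when $s>1$. This proves the first bound.

In case (ii), choose $\nu\in(0,1)$ with $\lambda(s+\nu)<\lambda(1)$. Then
\[
B_n\le y^{-\nu}\,\E[\Pi_nY_n^{s-1+\nu}]\le C\lambda(1)^ny^{-\nu}.
\]
Also $|D_n|\le C\E[a^{s+\nu}+ab^{s-1+\nu}]\le C\lambda(1)^n(x/y)^{s+\nu}$. Since $s+\nu<\kappa$, it follows that $|\bar d_n|\le C\lambda(1)^ny^{-\nu}$.
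\end{proof}

The next lemma describes the region that carries the information in case (i). For small $\delta>0$ and $M\ge1$, let
\[
\Omega_n=\big\{(|m|+\delta)n\le w\le(\theta-\delta)n,\quad|z-mn|\le M\sqrt n\big\}.
\]

\begin{lemma}\label{local}
In cases (i) and (iii), uniformly on $\Omega_n$,
\[
h_n=\frac{\rho^\tau}{\sqrt n}\left[\mathcal N\!\left(\frac{z-mn}{\sqrt n}\right)+o(1)\right].
\]
\end{lemma}

\begin{proof}
Write $m_+=\max(m,0)$. For large $n$, points of $\Omega_n$ satisfy $u\ge\delta n/3$ and $v\ge(m_++\delta/3)n$. By Lemma~\ref{dom}, $x^{-s}\bar d_n$ is then exponentially smaller than $\rho^n$.

Let $\gamma=\min(1,s)$, so that $\lambda(\gamma)\le\rho$, and let $\nu\in(0,1)$. The right side of Eq.~(\ref{diff2}) is at most $C(a^sb^\nu+a^\gamma b^{s-\gamma+\nu})$. By Eq.~(\ref{mom}),
\[
\big|d_n-(y/x)^s\E k(a)\big|\le Cn^Cy^{-\nu}\max\{\rho,\lambda(s+\nu)\}^n\le Cn^C\rho^ne^{-\nu\delta n/3+C\nu^2n}.
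\]
For small $\nu$ this is also exponentially smaller than $\rho^n$. The remaining term is
\[
(y/x)^s\E k(a)=\rho^n\int g_n(z-t)\,e^{st}G(ye^{-t},y)\,dt .
\]
By Lemma~\ref{smooth}, the factor $e^{st}G(ye^{-t},y)$ is at most $Ce^{-(p-s)t}\mathbf 1_{\{t\ge-C\}}$. It converges to $e^{st}g(t)$, whose integral is $\rho^\ell$. Equation (\ref{llt}) and dominated convergence finish the proof.
\end{proof}

\subsection{Proof of the theorem}

\paragraph*{Divergence for $q\ge2$ -}
Let $E_j=[2^j,2^{j+1})$. The Cauchy--Schwarz inequality on each $E_j\times E_j$ gives
\[
Z_2(\tau)\ge\sum_j\Prob(X_\tau\in E_j\mid X_0\in E_j)^2 .
\]
Given $X_0\in E_j$, the event $X_\tau\in E_j$ occurs if $X_0<1.5\cdot2^j$, $1\le\Pi_\tau\le1.2$ and $Y_\tau\le0.2\cdot2^j$. By (A1) and Eq.~(\ref{kg}), the conditional probability of these three conditions has a positive limit as $j\to\infty$. Thus $Z_2=\infty$, and $Z_q\ge Z_2^{q/2}$ covers $q>2$.

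From now on, $0<q<2$ and $r$ is as in Eq.~(\ref{psi}).

\paragraph*{The lower edge -}
The factor $1/W(y)$ in Eq.~(\ref{Lh}) is unbounded near $x_*$, so we first remove that region. Since $G\le C$ and $\E G(X,y)=yf(y)$,
\[
Z_r(\ell)\le C\int_{v\ge0}(yf(y))^{2-r}\,dv<\infty .
\]
Hence $K_q(\tau)<\infty$ for $\tau\ge\ell$.

Let $K_q^\Delta$ be the part of $\iint\phi_q(L_\tau)\,d\mu\,d\mu$ that comes from $y\ge x_*+\Delta$. For fixed $x$, the stationary chain satisfies $L_\tau(x,X_\tau)=\E[L_{\tau-1}(x,X_{\tau-1})\mid X_\tau]$. From any state, the probability of moving below $x_*+\Delta$ is at most $e_\Delta=\Prob(A<\beta+\Delta)$. Jensen's inequality and $\phi_q\ge0$ give
\begin{equation}\label{edge}
K_q^\Delta(\tau)\le K_q(\tau)\le K_q^\Delta(\tau)+e_\Delta K_q(\tau-1).
\end{equation}
Let $\chi_\tau>0$ be any sequence with $\chi_{\tau-1}/\chi_\tau\le C_0$. If $C_0e_\Delta<1$, iteration of Eq.~(\ref{edge}) yields
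\begin{equation}\label{edge2}
\limsup\frac{K_q(\tau)}{\chi_\tau}\le\frac1{1-C_0e_\Delta}\limsup\frac{K_q^\Delta(\tau)}{\chi_\tau}.
\end{equation}
Now $e_\Delta\to0$ as $\Delta\to0$. Consequently, if $K_q^\Delta/\chi_\tau$ has a finite limit $c_\Delta$ for every $\Delta>0$, then $\sup_\Delta c_\Delta$ is finite and equals the limit of $K_q/\chi_\tau$.

We may therefore fix $\Delta$ and let the constants depend on it. By Eqs.~(\ref{psi}) and (\ref{Lh}) and Lemma~\ref{dom}, a set $\Omega$ contributes to $K_q^\Delta$ at most
\begin{equation}\label{master}
C\mathcal M(\Omega)+C\iint_\Omega Q_n^2\,du\,dv,\qquad
\mathcal M(\Omega)=\iint_\Omega e^{-2sw}\,\Psi\big(e^{sw}\rho^n\Gamma_n(z)\big)\,du\,dv .
\end{equation}

\paragraph*{Bounds on $\mathcal M$ -}
The quadrant $u,v\ge0$ is the set $w\ge|z|$, and $du\,dv=dw\,dz/2$. We use Eq.~(\ref{Gamma}) and $\rho=e^{-s\theta}$, and split the complement of $\Omega_n$ into three parts.
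\begin{itemize}
\item On $w>(\theta+\delta)n$, the bound $\Psi(t)\le t^r$ gives at most $C\rho^{2n}e^{-(2-r)s\delta n}$.
\item On $w\le(\theta+\delta)n$ with $|z-mn|>M\sqrt n$, the bound $\Psi(t)\le t^2$ and Chebyshev's inequality give at most $CM^{-2}\sqrt n\rho^{2n}$.
\item On the rest, for each $z$ the variable $w$ ranges over a set of length at most $3\delta n+M\sqrt n$. This gives at most $C(\delta\sqrt n+M)\rho^{2n}$.
\end{itemize}
The bound $\Psi(t)\le t^2$ also applies on $\Omega_n$ itself. With $C$ independent of $\delta$ and $M$, we obtain
\begin{equation}\label{Mbound}
\mathcal M(\Omega_n^c)\le C\big(\delta+M^{-2}+o(1)\big)\sqrt n\,\rho^{2n},\qquad\mathcal M(\Omega_n)\le C\sqrt n\,\rho^{2n}.
\end{equation}

\paragraph*{Case (i) -}
On $\Omega_n$ we have $W(x)/W(y)\to1$ uniformly, and $|L_\tau-1|\le Ce^{-s\delta n}$ by Lemma~\ref{local}. The contribution of $\Omega_n$ is therefore asymptotic to
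\begin{equation}\label{bulk}
\frac q2\iint_{\Omega_n}h_n^2\,du\,dv\sim\frac q4\,(\theta-|m|-2\delta)\,\sqrt n\,\rho^{2\tau}\int_{-M}^M\mathcal N(\zeta)^2\,d\zeta .
\end{equation}
The complement is controlled by Eqs.~(\ref{master}) and (\ref{Mbound}), and the term in $Q_n$ is only $O(\rho^{2n})$. Let $n\to\infty$, and then $\delta\to0$ and $M\to\infty$. Since $\int\mathcal N^2=1/(2\sqrt{\pi V})$, Eq.~(\ref{main1}) holds for every $K_q^\Delta$, and hence for $K_q$.

\paragraph*{Case (ii) -}
Here $\Lambda'(1)<0$ by convexity. Let $\E_1$ denote expectation when each $A_i$ is weighted by $A_i/\lambda(1)$. Under this law, $\Pi_n\to0$ and $Y_n$ converges in law to the corresponding stationary variable $X^{(1)}$. The derivative $\partial_xG$ is continuous and bounded by $C/y$, so
\[
\frac{D_n(x,y)}{\lambda(1)^n}=x\,\E_1\!\int_0^1\partial_xG(Y_n+t\Pi_nx,y)\,dt\ \longrightarrow\ xJ(y),\qquad J(y)=\E\,\partial_xG(X^{(1)},y).
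\]
The left side is bounded by $Cx/y$. For a smooth test function $F$, with $X^{(1)}$ independent of $(\Pi_\ell,Y_\ell)$,
\[
\int F(y)J(y)\,\frac{dy}y=\E\big[\Pi_\ell F'(\Pi_\ell X^{(1)}+Y_\ell)\big]=\lambda(1)^\ell\,\E F'(X^{(1)}).
\]
So $X^{(1)}$ has a $C^1$ density $f_1$, and $J(y)=-\lambda(1)^\ell yf_1'(y)$. It follows that
\[
\frac{L_\tau(x,y)-1}{\lambda(1)^\tau}\longrightarrow-(x-\E X)\,\frac{f_1'(y)}{f(y)},
\]
boundedly on the rectangle $[x_*,M]\times[x_*+\Delta,M]$.

Outside this rectangle we use Eq.~(\ref{master}). Its first term is $O(\sqrt n\rho^{2n})=o(\lambda(1)^{2n})$. By Lemma~\ref{dom}, its second term is at most $C\lambda(1)^{2n}(M^{2-2s}+M^{-2\nu})$. Letting $M\to\infty$ shows that
\[
\frac{K_q^\Delta(\tau)}{\lambda(1)^{2\tau}}\to\frac q2\,\mathrm{Var}(X)\int_{x_*+\Delta}^\infty\frac{f_1'(y)^2}{f(y)}\,dy<\infty .
\]
The edge argument now gives Eq.~(\ref{main2}) and the finiteness of the full integral. The integral is positive because $f_1$ is not constant on $(x_*,\infty)$.

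\paragraph*{Case (iii) -}
Equation (\ref{bulk}) still holds, so $K_q\ge c\sqrt\tau\rho^{2\tau}$. By Lemma~\ref{dom}, $|h_n|\le Cn^s\rho^n$. Since $\phi_q(L)\le C|L-1|^r$,
\[
K_q^\Delta\le C(n^s\rho^n)^r\iint_{u,v\ge0}e^{-(2-r)sw}\,du\,dv\le C(n^s\rho^n)^r .
\]
Equation (\ref{edge2}) transfers this bound to $K_q$. Letting $r\uparrow2$ completes the proof. \qed

\subsection{Comparison of the scales}

Put $\lambda_*=\rho$ in case (i) and $\lambda_*=\lambda(1)$ in case (ii). The first three comparisons concern these two cases.

\paragraph*{Standard and generalised information -}
Inverting Eqs.~(\ref{main1}) and (\ref{main2}) gives, as $\varepsilon\to0$,
\begin{equation}\label{TI}
T_I(\varepsilon)=\frac{\ln(1/\varepsilon)+\frac12\ln\ln(1/\varepsilon)}{2|\ln\rho|}+O(1)\quad\text{in case (i)},
\end{equation}
and $T_I(\varepsilon)=\ln(1/\varepsilon)/(2|\ln\lambda(1)|)+O(1)$ in case (ii). In both cases $T_q-T_I$ stays bounded for $0<q<2$, whereas $T_q=\infty$ for $q\ge2$.

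\paragraph*{The best possible test -}
Suppose that $N$ independent pairs are drawn either from the law of $(X_0,X_\tau)$ or from $\mu\otimes\mu$. The Hellinger affinity of these two laws is $Z_{1/2}=1-K_{1/2}/2$. By Le Cam's inequalities, the total variation distance between the laws of the two samples lies between $1-Z_{1/2}^N$ and $(1-Z_{1/2}^{2N})^{1/2}$. If $\tau-T_I(1/N)\to-\infty$, then $NK_{1/2}\to\infty$ and some test detects the dependence with vanishing error. If $\tau-T_I(1/N)\to+\infty$, then $NK_{1/2}\to0$ and asymptotically no test does better than guessing. In this sampling scheme, $T_I(1/N)$ is thus the detection horizon, up to a bounded number of lags.

\paragraph*{The best possible correlation -}
Let $C_{\max}(\tau)$ be the supremum of the correlations between square-integrable functions of $X_0$ and of $X_\tau$. Then
\begin{equation}\label{maxcorr}
c\,\lambda_*^\tau\le C_{\max}(\tau)\le C\lambda_*^\tau .
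\end{equation}
To prove this, note that $C_{\max}$ is the norm of the operator with kernel $L_\tau-1$ on $L^2(\mu)$. By Eq.~(\ref{Lh}), this operator is unitarily equivalent to the one with kernel $[W(x)/W(y)]^{1/2}h_n$ from $L^2(du)$ to $L^2(dv)$. By Lemma~\ref{dom}, Young's inequality and the Hilbert--Schmidt bound, its restriction to $y\ge x_*+\Delta$ has norm at most $C\lambda_*^n$. The argument for Eq.~(\ref{edge}), applied to the square of $\E[F(X_0)\mid X_\tau]$ with $F$ centred, gives
\[
C_{\max}(\tau)^2\le C\lambda_*^{2\tau}+e_\Delta C_{\max}(\tau-1)^2 .
\]
Choosing $e_\Delta<\lambda_*^2$ proves the upper bound. In case (ii) the lower bound follows from $\mathrm{Corr}(X_0,X_\tau)=\lambda(1)^\tau$. In case (i) it follows from Lemma~\ref{local}, because the kernel exceeds $c\rho^n/\sqrt n$ on a square of side $\sqrt n$ inside $\Omega_n$.

Hence $I/C_{\max}^2$ is bounded in case (ii) and grows like $\sqrt\tau$ in case (i).

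\paragraph*{The correlation function and fixed histograms -}
Suppose that $\kappa<2$ and $m\ne0$. Then there are values of $\gamma$ arbitrarily close to $s$ with $\lambda(\gamma)<\rho$.

If $\kappa>1$, the volatility $\sqrt{X_t}$ has finite variance, and we can take $1/2<\gamma<\min(1,\kappa-1/2)$. For $x,x'\ge1$ we have $|\sqrt x-\sqrt{x'}|\le|x-x'|^\gamma$. Compare $X_\tau$ with $\Pi_\tau X'+Y_\tau$, where $X'$ is an independent copy of $X_0$. This gives
\[
\big|\mathrm{Cov}(\sqrt{X_0},\sqrt{X_\tau})\big|\le\lambda(\gamma)^\tau\,\E\big[\sqrt{X_0}\,|X_0-X'|^\gamma\big]\le C\lambda(\gamma)^\tau .
\]
For the correlation function of the volatility we conclude that
\begin{equation}\label{strict}
\limsup_{\varepsilon\to0}\frac{T_C(\varepsilon)}{T_I(\varepsilon)}\le\frac{\ln\rho}{\ln\lambda(\gamma)}<1 .
\end{equation}

A fixed finite histogram loses the true rate in the same way. For $0<\gamma<\min(1,\kappa)$, Eq.~(\ref{diff1}) gives $|D_n|\le C\lambda(\gamma)^n(x/y)^\gamma$. Integrating over cells gives $p_{ij}-p_ip_j=O(\lambda(\gamma)^\tau)$. For every $q>0$, the histogram value of $K_q$ is therefore $O(\lambda(\gamma)^{2\tau})$, which is exponentially smaller than $I(\tau)$.

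\paragraph*{The optimal index -}
In all three cases, the theorem and Eq.~(\ref{ratio}) give $R_q(\tau)\to0$ for $1<q<2$ and $R_q(\tau)=1$ for $q\ge2$. Fix $\delta\in(0,1)$. The function $Z_q$ is convex in $q$ and is at least $1$ for $q\ge1$. Hence, uniformly for $1<q\le2-\delta$,
\[
\frac{dR_q}{dq}\le\frac{dZ_q}{dq}\le\frac2\delta\,(Z_{2-\delta/2}-1)\to0 .
\]
By Fatou's lemma, $Z_q\to\infty$ as $q\uparrow2$. So $R_q$ rises from $o(1)$ to $1$ on $[2-\delta,2]$, and for large $\tau$ its slope there somewhere exceeds $1/(2\delta)$. The steepest part of the curve thus concentrates at $2$. In this sense $q^{op}(\tau)\to2$, and at full resolution the index does not approach the value $\infty$ that signals independence.

\paragraph*{The process of Ref.~\cite{dq} -}
In its stationary form this process is $x_t=\sigma_t\omega_t$, with
\[
\sigma_t^2=a_0+b_0(1-\beta)\sum_{j\ge0}\beta^jx_{t-1-j}^2,\qquad a_0=0.5,\quad b_0=0.99635,\quad\beta=e^{-1/10}.
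\]
The variable $X_t=\sigma_t^2/[a_0(1-\beta)]$ obeys Eq.~(\ref{sre}) with $A_t=\beta+\alpha\omega_{t-1}^2$ and $\alpha=b_0(1-\beta)$. Since $0.9996<\lambda(1)<1$ and $\alpha>0.094$, we have $\lambda(2)=\lambda(1)^2+2\alpha^2>1$. So $1<\kappa<2$, and the process belongs to case (i).

It remains to check that $m\ne0$. Under the weight $A^\gamma$, the variable $\ln(A/\beta)$ has a density proportional to
\[
e^{(\gamma+1)t}(e^t-1)^{-1/2}\exp\!\left[-\frac{\beta}{2\alpha}(e^t-1)\right],\qquad t>0 .
\]
Its logarithmic derivative is less than $\gamma+1/2-\beta/(2\alpha)$. This is negative for $\gamma\le2$, because $\beta/\alpha>9$. By Khinchin's representation \cite[Sec.~V.9]{feller}, a variable with a decreasing density on $(0,\infty)$ is distributed as $UH$, with $U$ uniform on $(0,1)$ and $H>0$ independent of $U$. Its third central moment is $\E[H(H-\E H)^2]/4$, which is positive here since $H$ is unbounded. Thus $\Lambda'''>0$ on $[0,\kappa]$. The function $\Lambda'$ is then strictly convex with integral zero on that interval, so $m=\Lambda'(\kappa/2)<0$. Equations (\ref{main1}), (\ref{TI}) and (\ref{strict}) all apply to this process.

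\section{Final Remarks}

For the heteroskedastic process of \cite{dq}, the ordering of scales found by simulation now has an analytical counterpart. The correlation scale is shorter than the information scale by a fixed fraction. All indices $0<q<2$ give the same scale up to a bounded shift, and the indices $q\ge2$ give no finite scale at all. The cause of the separation is the power-law tail. The divergence at $q=2$ occurs for every recursion in our class, however short its memory. In case (i), the information is carried by pairs whose product $X_0X_\tau$ lies between $e^{|m|\tau}$ and $e^{\theta\tau}$, which is why a fixed histogram cannot resolve it.

These statements concern the laws of the process. They do not predict the particular lags reported in \cite{dq}, which also depend on the binning and on the sampling noise of a single trajectory. We have not treated the logistic map or the temperature series considered there. On the critical curve of case (iii) we have determined only the exponential rate, and the prefactor remains open.

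\end{document}
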